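\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\fy}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\rd}{\partial}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\arctanh}{arctanh}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Scattering for equivariant wave maps on the hyperbolic plane]{A direct proof of scattering for large equivariant wave maps on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite energy equivariant wave maps $\R\times\Hp^2\to\Hp^2$ fall into classes indexed by $\la\in[0,1)$, each containing one harmonic map $P_\la$. Lawrie, Oh and Shahshahani showed by concentration compactness that for $\la\le 0.57716\cdots$ every solution, however large, is global and scatters to $P_\la$. We give a short, self-contained proof of their theorem, valid in the larger range $\la\le 9/10$. Written on the half-line, the equation for the perturbation of $P_\la$ has a repulsive potential. The resulting Morawetz estimate is scale critical, and it yields global existence and scattering at once.
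\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of co-rotational wave maps $U:\R\times\Hp^2\to\Hp^2$. In geodesic polar coordinates on the domain and the target, such a map reads $U(t,r,\omega)=(\psi(t,r),\omega)$, and the pair $\vec\psi=(\psi,\psi_t)$ evolves according to
\begin{equation}\label{wm}
\psi_{tt}-\psi_{rr}-\coth r\,\psi_r+\frac{\sinh 2\psi}{2\sinh^2 r}=0,\qquad \vec\psi(0)=(\psi_0,\psi_1).
\end{equation}
The associated energy is
\[
\E(\vec\psi)=\frac12\int_0^\infty\Big(\psi_t^2+\psi_r^2+\frac{\sinh^2\psi}{\sinh^2 r}\Big)\sinh r\,dr .
\]
When it is finite, $\psi_0$ has a limit at $r=\infty$, which we may take to be nonnegative by the symmetry $\psi\mapsto-\psi$. The data then belong to one of the classes
\[
\E_\la:=\{(\psi_0,\psi_1)\mid \E(\psi_0,\psi_1)<\infty,\ \psi_0(\infty)=2\arctanh\la\},\qquad 0\le\la<1 .
\]
Distances in $\E_\la$ are measured with the norm
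\[
\nrm{(\fy_0,\fy_1)}_{\HH_0}^2:=\int_0^\infty\Big(\fy_1^2+(\rd_r\fy_0)^2+\frac{\fy_0^2}{\sinh^2 r}\Big)\sinh r\,dr .
\]
The class $\E_\la$ contains the stationary solution $(P_\la,0)$, where
\[
P_\la(r):=2\arctanh(\la\tanh(r/2)).
\]
Lawrie, Oh and Shahshahani proved in \cite{LOS1} that every $P_\la$ is asymptotically stable under small equivariant perturbations; for stability results without symmetry see \cite{Li,LMZ}. In \cite{LOS} they proposed that smallness is unnecessary.

\begin{conj}[Soliton resolution, \cite{LOS}]\label{c:sr}
For each $\la\in[0,1)$, the problem \eqref{wm} is globally well-posed in $\E_\la$, and all its solutions in this class scatter to $P_\la$ in both time directions.
\end{conj}

\begin{rem}
By a \emph{solution} on an interval $I$ we mean $\vec\psi\in C(I;\E_\la)$ satisfying \eqref{wm} in the sense of distributions in $r>0$. Well-posedness comprises existence, uniqueness in this class, and continuous dependence on the data on compact time intervals. A global solution \emph{scatters to $P_\la$} if there are finite energy solutions $\fy_L^\pm$ of
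\begin{equation}\label{free}
\fy_{tt}-\fy_{rr}-\coth r\,\fy_r+\frac{\fy}{\sinh^2 r}=0
\end{equation}
such that $\nrm{\vec\psi(t)-(P_\la,0)-\vec\fy_L^{\,\pm}(t)}_{\HH_0}\to0$ as $t\to\pm\infty$.
\end{rem}

The main result of \cite{LOS}, Theorem~1.1 there, verifies the conjecture for $\la\le\Lambda=0.57716\cdots$. We give an elementary proof of the following statement, which contains it.

\begin{thm}\label{thm:main}
Conjecture~\ref{c:sr} is true for $0\le\la\le 9/10$. In this range every solution in $\E_\la$ also satisfies
\begin{equation}\label{main-bd}
\int_\R\int_0^\infty(\psi-P_\la)^2\,\frac{\cosh r}{\sinh^2 r}\,dr\,dt\le 84\,\big(\E(\vec\psi)-\E(P_\la,0)\big).
\end{equation}
\end{thm}

The argument in \cite{LOS}, which is the only earlier one we know of, implements the method of Kenig and Merle \cite{KM}. It draws on Struwe's bubbling analysis \cite{Struwe}, Strichartz estimates for the flow linearized at $P_\la$ \cite{LOS1}, profile decompositions on hyperbolic space \cite{LOS2}, and the large data Euclidean scattering theorem \cite{CKLS}. A Morawetz estimate enters at the end, to exclude a critical element. It is generated by the vector field $\tanh(r/2)\rd_r$, which vanishes at the origin, and so it does not detect concentration at small scales.

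We use $\rd_r$ instead. This produces \eqref{main-bd}, whose left side scales like the energy near $r=0$. By the fundamental theorem of calculus, \eqref{main-bd} and the energy bound put the cubic part of the nonlinearity in $L^1_tL^2_r$, and global existence and scattering follow together. None of the results listed in the previous paragraph is needed. We take for granted only Hardy's inequality and the Hilbert space theory of the linear wave equation.

\begin{rem}
Several ideas below are borrowed. The multiplier is that of Morawetz \cite{Mor}, and applying a multiplier to $\psi-P_\la$ so as to reduce matters to a pointwise inequality is the strategy of \cite[Section~3.3]{LOS}. That a Morawetz estimate and a radial pointwise bound together control a critical spacetime norm was observed by Ginibre, Soffer and Velo \cite{GSV} for the defocusing power nonlinearity; see also \cite{Tao}, and Shen \cite{Shen} for hyperbolic space. Dodson and Gudapati \cite{DG} used the Euclidean counterpart of \eqref{main-bd} for small equivariant Einstein-wave maps, along with the standard splitting of a source into an $L^1_tL^2_x$ part and a part dual to local energy. For $\la=0$, the expression $G+\frac12\fy G_\fy$ in \eqref{Vr} is the one in Grillakis' condition on the target (see \cite{AGS}). What we add is the repulsivity inequality of Lemma~\ref{l:rep}, and the observation that, with Lemma~\ref{l:interp}, it suffices for the whole large data theory.
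\end{rem}

\subsection{Outline of the paper}
Section~\ref{s:line} rewrites \eqref{wm} as a wave equation on the half-line, and derives a multiplier identity and the linear estimate that follows from it. Section~\ref{s:scat} contains the local Cauchy theory, the nonlinear Morawetz estimate, and the proof of Theorem~\ref{thm:main}. The restriction on $\la$ is used only in \eqref{theta}.

\section{Waves on the half-line}\label{s:line}

Throughout we abbreviate
\[
s:=\sinh r,\qquad c:=\cosh r,\qquad P:=P_\la .
\]
Lebesgue norms in $r$ refer to the measure $dr$ on $(0,\infty)$, and $\iint$ denotes integration over $I\times(0,\infty)$ with respect to $dr\,dt$. Implicit constants may depend on $\la$. The function $P$ is bounded and nonnegative, and $\tanh(P/2)=\la\tanh(r/2)$ gives
\begin{equation}\label{P}
P_r=\frac{\sinh P}{s},\qquad \sinh P=\frac{2\la s}{1+\la^2+(1-\la^2)c}\le\la s .
\end{equation}

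\subsection{Reduction to a problem in one dimension}
Set
\[
\fy:=\psi-P,\qquad v:=\sqrt s\,\fy,\qquad W:=\frac14+\frac{3}{4s^2}.
\]
Let $\HH:=H^1_0(0,\infty)\times L^2(0,\infty)$, with the norm
\[
\nrm{(v_0,v_1)}_\HH^2:=\int_0^\infty\big(v_1^2+(\rd_rv_0)^2+Wv_0^2\big)\,dr .
\]
By Hardy's inequality this is equivalent to the usual norm.

\begin{lem}\label{l:iso}
The map $\vec\psi\mapsto\vec v$ is a bijection from $\E_\la$ onto $\HH$, and
\[
\nrm{\fy}_{L^\infty}\le\nrm{\vec v}_\HH=\nrm{\vec\fy}_{\HH_0}.
\]
\end{lem}

\begin{proof}
Let $\vec\psi\in\E_\la$. Since $|\psi|\le|\sinh\psi|$ and $P$ has finite energy, $\nrm{\vec\fy}_{\HH_0}<\infty$. Hence $(\fy^2)_r$ and $\fy^2/s$ are integrable, which forces $\fy(0)=0$. As $\fy(\infty)=0$, Cauchy--Schwarz gives $\fy(r)^2\le\int_r^\infty s\fy_r^2\cdot\int_r^\infty s^{-1}=o(e^{-r})$ as $r\to\infty$. Thus $c\fy^2$ vanishes at both ends. Integrating
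\[
v_r^2+Wv^2=s\fy_r^2+\frac{\fy^2}{s}+\frac12(c\fy^2)_r
\]
shows that $\vec v\in\HH$ and that the norms agree.

Conversely, let $\vec v\in\HH$. Then $\fy^2\le (r/s)\nrm{v_r}_{L^2}^2$, so $|\fy|\le\nrm{\vec v}_\HH$ and $\fy(\infty)=0$. Moreover $\sqrt s\,\fy_r=v_r-\frac{c}{2s}v$ and $\fy/\sqrt s=v/s$ lie in $L^2$. Since $P+\fy$ is bounded, it follows that $\vec\psi\in\E_\la$.
\end{proof}

Let $G$ be the remainder in the first order Taylor expansion of $\frac12\sinh^2$:
\begin{equation}\label{G}
\begin{split}
G(p,\fy)&:=\tfrac12\sinh^2(p+\fy)-\tfrac12\sinh^2p-\tfrac12\fy\sinh 2p\\
&\phantom{:}=\fy^2\int_0^1(1-\tau)\cosh(2p+2\tau\fy)\,d\tau\ \ge\ \tfrac12\fy^2 .
\end{split}
\end{equation}
Below, $G$ and its partial derivatives $G_p$, $G_\fy$ are evaluated at $p=P(r)$, $\fy=v/\sqrt s$. Subtracting the equation for $P$ from \eqref{wm} gives
\[
\fy_{tt}-\fy_{rr}-\coth r\,\fy_r+s^{-2}G_\fy=0 .
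\]
Since $\sqrt s\,(\fy_{rr}+\coth r\,\fy_r)=v_{rr}-\frac14(1-s^{-2})v$, the free equation \eqref{free} becomes $v_{tt}-v_{rr}+Wv=0$, and \eqref{wm} becomes
\begin{equation}\label{veq}
v_{tt}-v_{rr}+Wv=N(v),\qquad N(v):=-s^{-3/2}(G_\fy-\fy).
\end{equation}
Equivalently, $v_{tt}-v_{rr}+V_v(r,v)=0$ with the potential
\begin{equation}\label{V}
V(r,v):=\frac12Wv^2+\frac1s\Big(G-\frac{\fy^2}{2}\Big)=\frac{v^2}{8}+\frac1s\Big(G-\frac{\fy^2}{8}\Big).
\end{equation}
For a function of $(r,v)$, the subscript $r$ will always mean the partial derivative \emph{at fixed $v$}. The $r$-derivative of $v/\sqrt s$ at fixed $v$ is $-\frac{c}{2s}\fy$, so \eqref{P} and \eqref{V} give
\begin{equation}\label{Vr}
-V_r=\frac{c}{s^2}\Big(G+\frac12\fy G_\fy-\frac14\fy^2-\theta\,G_p\Big),\qquad \theta(r):=\frac{\sinh P}{c}.
\end{equation}

\subsection{A multiplier identity}
The linear and the nonlinear estimates both come from the balance law for the momentum density $v_tv_r$. We write $|\rd v|^2:=v_t^2+v_r^2$.

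\begin{lem}\label{l:mult}
Let $\VV$ be either $V$ or $\frac12Wv^2$, and let $I=[t_0,t_1]$. Suppose that $\vec v\in C(I;\HH)$ solves $v_{tt}-v_{rr}+\VV_v(r,v)=F$ with $F\in L^1(I;L^2)$. If $a$ is a bounded Lipschitz function on $[0,\infty)$ with $a(0)=0$, then
\begin{equation}\label{mult}
\iint\Big(\frac{a'}{2}|\rd v|^2-(a\VV)_r\Big)=-\Big[\int_0^\infty a\,v_tv_r\,dr\Big]_{t_0}^{t_1}+\iint aFv_r .
\end{equation}
\end{lem}

\begin{proof}
The identity $\rd_t(v_tv_r)-\frac12\rd_r|\rd v|^2=(v_{tt}-v_{rr})v_r$ holds for smooth functions. By mollification it holds for $v$ as distributions in $r>0$, because $v_t,v_r\in C(I;L^2)$ and $v_{tt}-v_{rr}\in L^1(I;L^2_{\mathrm{loc}})$. The equation and the chain rule turn it into
\[
\rd_t(v_tv_r)=\frac{d}{dr}\Big(\frac12|\rd v|^2-\VV(r,v)\Big)+\VV_r(r,v)+Fv_r .
\]
This proves \eqref{mult} when $a$ has compact support in $(0,\infty)$.

In general apply this to $a\chi_n$, where $\chi_n$ equals $1$ on $[2/n,n]$, vanishes outside $[1/n,n+1]$, and is linear in between. Uniformly in $n$ we have $|(a\chi_n)'|\lesssim1$ and $|a\chi_n|\lesssim\tanh r$. Since $P$ and $\fy$ are bounded, $G+|G_p|+|\fy G_\fy|\lesssim\fy^2$, and therefore $|\VV|+|\VV_r|\tanh r\lesssim Wv^2$ for either choice of $\VV$. Dominated convergence completes the proof.
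\end{proof}

The weight we would like to use is $a=1$. We approximate it by
\[
a_\eps:=\min(s/\eps,1),\qquad 0<\eps\le\tfrac14,
\]
for which the region $s<\eps$ will contribute with a favorable sign.

\subsection{Linear estimates}
For a time interval $I$, define the \emph{Morawetz norm} and the \emph{scattering norm} by
\[
\nrm{v}_{M(I)}^2:=\iint\frac{c}{s^3}\,v^2,\qquad \nrm{v}_{S(I)}:=\nrm{v/s}_{L^3(I;L^6)},
\]
and put $\nrm{v}_{X(I)}:=\nrm{\vec v}_{L^\infty(I;\HH)}+\nrm{v}_{S(I)}$. The left side of \eqref{main-bd} is $\nrm v_{M(\R)}^2$. Up to a constant, $\nrm v_{S(I)}$ is the $L^3_tL^6_x(I\times\Hp^4)$ norm of $\fy/s$ used in \cite{LOS}.

\begin{lem}\label{l:interp}
If $\vec v\in C(I;\HH)$, then $\nrm{v}_{S(I)}^3\le4\,\nrm{\vec v}_{L^\infty(I;\HH)}\nrm{v}_{M(I)}^2$.
\end{lem}

\begin{proof}
Fix $t$ and $\delta>0$. Let $\sigma:=s+\delta$ and $A:=\nrm{v^3/\sigma^3}_{L^2}$, which is finite. Since $v(0)=0$ and $\sigma$ is increasing,
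\[
\frac{v(r)^4}{\sigma(r)^3}\le4\int_0^r\frac{|v|^3}{\sigma^3}\,|v_r|\le4A\nrm{v_r}_{L^2}.
\]
Multiplying by $v^2/\sigma^3$ and integrating, we get $A^2\le4A\nrm{v_r}_{L^2}\int_0^\infty s^{-3}v^2\,dr$. Now cancel $A$, let $\delta\to0$, and integrate in $t$.
\end{proof}

The form $\int(v_r^2+Wv^2)\,dr$ on $H^1_0$ defines a positive self-adjoint operator, so the free equation generates a unitary group $\TT(t)$ on $\HH$. Given $I=[t_0,t_1]$, data $\vec v(t_0)\in\HH$ and $F\in L^1(I;L^2)$, the equation
\begin{equation}\label{lin}
v_{tt}-v_{rr}+Wv=F
\end{equation}
has exactly one solution $\vec v\in C(I;\HH)$. It is given by Duhamel's formula and obeys
\begin{equation}\label{lin-en}
\nrm{\vec v(t)}_\HH^2=\nrm{\vec v(t_0)}_\HH^2+2\int_{t_0}^t\int_0^\infty Fv_t\,dr\,dt' .
\end{equation}

\begin{prop}\label{p:lin}
If $v$ is this solution and $|F|\le F_1+F_2$, then
\[
\nrm{v}_{X(I)}\lesssim\nrm{\vec v(t_0)}_\HH+\nrm{F_1}_{L^1(I;L^2)}+\nrm{cF_2}_{L^2(I;L^2)},
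\]
with an absolute implicit constant.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:mult} with $\VV=\frac12Wv^2$ and $a=a_\eps+\tanh r$, so that $0\le a\le2$ and $a'\ge c^{-2}$. The function $sW=\frac s4+\frac3{4s}$ decreases where $s<1$, and
\[
W'=-\frac{3c}{2s^3},\qquad (W\tanh r)'=-\frac{3}{4s^2}-\frac{1}{2c^2}<0 .
\]
Hence $-(a\VV)_r$ is nonnegative everywhere, and at least $\frac34cs^{-3}v^2$ where $s>\eps$. Letting $\eps\to0$ we obtain
\[
\frac12\iint\frac{|\rd v|^2}{c^2}+\frac34\nrm v_{M(I)}^2\le2\nrm{\vec v}_{L^\infty(I;\HH)}^2+2\iint|F||v_r| .
\]
In particular $K:=\nrm{\vec v}_{L^\infty(I;\HH)}+\nrm v_{M(I)}+\nrm{c^{-1}\rd v}_{L^2(I;L^2)}$ is finite. Combining the last inequality with \eqref{lin-en},
\[
K^2\lesssim\nrm{\vec v(t_0)}_\HH^2+\iint|F||\rd v|
\le K\big(\nrm{\vec v(t_0)}_\HH+\nrm{F_1}_{L^1(I;L^2)}+\nrm{cF_2}_{L^2(I;L^2)}\big).
\]
Finally $\nrm v_{X(I)}\lesssim K$ by Lemma~\ref{l:interp}.
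\end{proof}

\section{Global existence and scattering for large data}\label{s:scat}

By Lemma~\ref{l:iso}, we may prove Theorem~\ref{thm:main} in terms of solutions $\vec v\in C(I;\HH)$ of \eqref{veq}.

\subsection{Local Cauchy theory}
We have $N(0)=0$ and $\rd_vN=-2s^{-2}\sinh^2(P+\fy)$, while $P\le\sinh P\lesssim s/c$ by \eqref{P}. If $\vec v$ and $\vec w$ have norm at most $R$ in $\HH$, the $L^\infty$ bound of Lemma~\ref{l:iso} therefore gives
\begin{equation}\label{N-pt}
|N(v)-N(w)|\lesssim_R\Big(\frac1{c^2}+\frac{v^2+w^2}{s^3}\Big)|v-w| .
\end{equation}
If these norms are at most $R$ throughout $I$, then by H\"older's inequality
\begin{equation}\label{N-lip}
\nrm{N(v)-N(w)}_{L^1(I;L^2)}\lesssim_R\big(|I|+\nrm v_{S(I)}^2+\nrm w_{S(I)}^2\big)\nrm{v-w}_{X(I)} .
\end{equation}

\begin{prop}\label{p:loc}
Let $0\le\la<1$.
\begin{enumerate}
\item For all data in $\HH$, equation \eqref{veq} has a solution on some interval $[0,T]$ with $T>0$.
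\item If $v,w$ solve \eqref{veq} on $I=[0,T]$ and $\nrm v_{X(I)},\nrm w_{X(I)}\le R$, then
\[
\nrm{v-w}_{X(I)}\le C(R,T)\nrm{\vec v(0)-\vec w(0)}_\HH .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $v_L$ be the free wave with the given data. By Proposition~\ref{p:lin}, $R:=1+\nrm{v_L}_{X([0,1])}$ is finite. For $0<\delta\le1$, choose $I=[0,T]$ with $T\le\delta^2$ and $\nrm{v_L}_{S(I)}\le\delta$. On the ball of those $\vec v\in C(I;\HH)$ with $\nrm{v-v_L}_{X(I)}\le\delta$, let $\Phi(v)$ be the solution of \eqref{lin} with the given data and $F=N(v)$. Proposition~\ref{p:lin} and \eqref{N-lip} give
\[
\nrm{\Phi(v)-v_L}_{X(I)}\lesssim_R\delta^2,\qquad \nrm{\Phi(v)-\Phi(w)}_{X(I)}\lesssim_R\delta^2\nrm{v-w}_{X(I)} .
\]
For small $\delta$, the map $\Phi$ is thus a contraction of the ball into itself.

(2) Cut $I$ into intervals $J$ on which $|J|+\nrm v_{S(J)}^2+\nrm w_{S(J)}^2$ is small in terms of $R$. Their number can be bounded in terms of $R$ and $T$. On each of them, Proposition~\ref{p:lin} and \eqref{N-lip} give $\nrm{v-w}_{X(J)}\lesssim\nrm{(\vec v-\vec w)(\inf J)}_\HH$, and we iterate.
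\end{proof}

\subsection{Morawetz estimate}
The next proposition is the only nonperturbative step of the proof. No spacetime integrability of the solution is assumed.

\begin{prop}\label{p:mor}
Let $0\le\la\le9/10$. Every solution $\vec v\in C(I;\HH)$ of \eqref{veq} on a compact interval $I$ satisfies
\[
\nrm v_{M(I)}^2\le42\,\nrm{\vec v}_{L^\infty(I;\HH)}^2 .
\]
\end{prop}

It rests on the following inequality, which says that $V$ is repulsive wherever $\theta<3/4$, regardless of the size or sign of $v$.

\begin{lem}\label{l:rep}
For all $\la\in[0,1)$, $r>0$ and $v\in\R$,
\begin{equation}\label{rep}
-V_r\ge\Big(\frac32-2\theta\Big)\frac{c}{s^2}\,G .
\end{equation}
\end{lem}

\begin{proof}
Differentiating the integral in \eqref{G} with respect to $p$ and using $|\sinh|\le\cosh$, we find $|G_p|\le2G$. Next, $G_\fy=\fy\int_0^1\cosh(2p+2\tau\fy)\,d\tau$, so
\[
\fy G_\fy-G=\fy^2\int_0^1\tau\cosh(2p+2\tau\fy)\,d\tau\ge\frac12\fy^2 .
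\]
Insert these two bounds in \eqref{Vr}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mor}]
We first check that
\begin{equation}\label{theta}
\theta(r)\le\frac{45}{62}<\frac34-\frac1{42}\qquad\text{for all }r>0 .
\end{equation}
In the range of \cite{LOS} this is immediate, since $\theta\le\la$ by \eqref{P}. In general, $\theta$ increases with $\la$, so we may take $\la=9/10$. Then \eqref{P} and the Cauchy--Schwarz inequality $13c\ge5+12s$ give
\[
\frac{180\,s}{\theta}=181c+19c^2\ge88+167s+19s^2\ge248\,s,
\]
which is \eqref{theta}.

Now apply Lemma~\ref{l:mult} with $\VV=V$, $F=0$ and $a=a_\eps$. Since $0\le a_\eps\le1$ and $a_\eps'\ge0$,
\begin{equation}\label{mor-eps}
-\iint(a_\eps V)_r\le\nrm{\vec v}_{L^\infty(I;\HH)}^2 .
\end{equation}
Where $s>\eps$ we have $a_\eps=1$, and \eqref{rep}, \eqref{theta} and $G\ge\frac12\fy^2$ yield
\[
-(a_\eps V)_r\ge\frac1{42}\,\frac{c}{s^3}\,v^2 .
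\]
Where $s<\eps$ we have $\theta\le s\le\frac14$ by \eqref{P}, so $-V_r\ge cs^{-2}G$ by \eqref{rep}. There we also have $sV=G-\frac18(1-s^2)\fy^2\le G$ by \eqref{V}. Hence
\[
-\eps\,(a_\eps V)_r=-sV_r-cV\ge0 .
\]
The proposition follows from \eqref{mor-eps} on letting $\eps\to0$.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0\le\la\le9/10$.

\vskip.5em
\noindent{\bf Step 1: A priori bounds.}
Let $\vec v\in C(I;\HH)$ solve \eqref{veq} on a compact interval $I$. Proposition~\ref{p:mor} and Lemma~\ref{l:interp} show that $\nrm v_{X(I)}<\infty$. So $N(v)\in L^1(I;L^2)$ by \eqref{N-lip}, and \eqref{lin-en} holds with $F=N(v)$. For almost every $r$ the function $v(\cdot,r)$ is absolutely continuous, and $N(v)v_t=-\rd_t\big(s^{-1}(G-\frac12\fy^2)\big)$. By Fubini's theorem, the quantity
\[
E:=\frac12\nrm{\vec v(t)}_\HH^2+\int_0^\infty\Big(G-\frac12\fy^2\Big)\frac{dr}{s}
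\]
is therefore independent of $t$. It equals $\E(\vec\psi)-\E(P,0)$: by Lemma~\ref{l:iso}, \eqref{P} and \eqref{G}, the difference is $\int_0^\infty(\fy\sinh P)_r\,dr=0$. Using in turn $G\ge\frac12\fy^2$, Proposition~\ref{p:mor} and Lemma~\ref{l:interp}, we get
\begin{equation}\label{apriori}
\nrm{\vec v}_{L^\infty(I;\HH)}^2\le2E,\qquad \nrm v_{M(I)}^2\le84E,\qquad \nrm v_{S(I)}\le8\sqrt E .
\end{equation}
These bounds do not depend on $I$, so they hold on any interval of existence. Since $E$ is bounded on bounded subsets of $\HH$, uniqueness and continuous dependence follow from Proposition~\ref{p:loc}(2).

\vskip.5em
\noindent{\bf Step 2: Global existence and scattering.}
By Proposition~\ref{p:loc}(1) and uniqueness, any data in $\HH$ give rise to a solution on a maximal forward interval $[0,T_+)$. From \eqref{N-pt} and \eqref{apriori},
\[
|N(v)|\lesssim_E|v/s|^3+c^{-2}|v| .
\]
Given $0\le t_0<t_1<T_+$, apply Proposition~\ref{p:lin} to $\vec v(t)-\TT(t-t_0)\vec v(t_0)$, with constant multiples of these two terms as $F_1$ and $F_2$. Since $c^{-2}\le cs^{-3}$ and $\TT$ is unitary,
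\[
\nrm{\TT(-t_1)\vec v(t_1)-\TT(-t_0)\vec v(t_0)}_\HH\lesssim_E\nrm v_{S([t_0,t_1])}^3+\nrm v_{M([t_0,t_1])} .
\]
By \eqref{apriori}, the right side tends to $0$ as $t_0\to T_+$. Hence $\TT(-t)\vec v(t)$ converges in $\HH$ to some $\vec v_+$ as $t\to T_+$.

If $T_+$ were finite, $\vec v(t)$ would converge to $\TT(T_+)\vec v_+$, and Proposition~\ref{p:loc}(1) would continue the solution beyond $T_+$. So $T_+=\infty$, and
\[
\nrm{\vec v(t)-\TT(t)\vec v_+}_\HH\to0\quad\text{as }t\to\infty .
\]
By Lemma~\ref{l:iso} this is scattering to $P_\la$, with $\vec\fy_L^{\,+}(t)=s^{-1/2}\TT(t)\vec v_+$. Time reversal takes care of $t\to-\infty$. Finally, \eqref{main-bd} is the second bound in \eqref{apriori} with $I=\R$.
\end{proof}

\begin{rem}
The same proof gives global well-posedness for every $\la\in[0,1)$. Indeed, \eqref{rep} and $\sinh P\le s$ imply $-V_r\ge\frac34cs^{-3}v^2-2G/s$, and our treatment of the region $s<\eps$ did not restrict $\la$. If $\nrm{\vec v}_{L^\infty(I;\HH)}\le R$, then $\int_0^\infty G/s\,dr\lesssim_R1$, so \eqref{mor-eps} yields $\nrm v_{M(I)}^2\lesssim_R1+|I|$. This can replace Proposition~\ref{p:mor} in Steps 1 and 2 on bounded time intervals.
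\end{rem}

\begin{rem}
For scattering, all that we use about $\la$ is $\sup_r\theta(r)<3/4$. This fails near $\la=1$, because $\theta(r)\to\tanh r$ as $\la\to1$. The present argument therefore does not settle the scattering assertion of Conjecture~\ref{c:sr} for $\la$ close to $1$.
\end{rem}

\end{document}
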